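\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newcommand{\ald}{{\dot\alpha}}
\newcommand{\bed}{{\dot\beta}}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\tc}{\tilde\chi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\RR}{\mathbb R}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{\bf Self-dual perturbiner and gluon scattering off instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The self-dual perturbiner with Feynman boundary conditions is constructed around an arbitrary $SU(N)$ instanton of arbitrary charge. It gives a closed formula for the tree amplitudes of one negative-helicity gluon and any number of positive-helicity gluons in the instanton field. The formula is a Parke--Taylor sum of vector fields on the space of ADHM data. For a single instanton it is evaluated in terms of colour chains and a determinant.
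\end{abstract}

\section{Definition and motivation}

A perturbiner is a classical solution which is polynomial in the nilpotent amplitudes of finitely many plane waves \cite{RS,S}. I consider the self-dual (SD) sector of Yang--Mills theory around an instanton, and include the boundary conditions of a scattering problem in the definition.

Write a point of complexified space-time as
\[
x=\begin{pmatrix}y^1&y^2\\ w^1&w^2\end{pmatrix}=x_4+i\vec x\cdot\vec\sigma,\qquad x^2=\det x .
\]
Euclidean space $\RR^4$ has $x_4$ real. The Minkowski slice $M_\tau$ has $x_4=\tau+it$, with $\tau$ fixed and $t$ real. A connection is SD if the two operators $\nabla_\ald(z)=\nabla_{w\ald}-z\nabla_{y\ald}$, $\ald=1,2$, commute for every $z$ \cite{Ward}.

Gluon $j$ has a colour matrix $T_j$, an amplitude $a_j$ with $a_j^2=0$, and a null momentum
\[
k_j\cdot x=\lambda_{j\ald}(y^\ald+z_jw^\ald).
\]
The momentum is real, with energy $\omega_j\ne0$, if $\lambda_j=i\omega_j(1,\bar z_j)/(1+|z_j|^2)$. On $M_\tau$ one then has $k_j\cdot x=i\omega_j\tau-\omega_j(t-\vec n_j\cdot\vec x)$ with a unit vector $\vec n_j$. Put $\lambda^\ald=(-\lambda_2,\lambda_1)$, $[ij]=\lambda_{i\ald}\lambda_j^\ald$ and $z_{ij}=z_i-z_j$. For $S\subset\{1,\dots,n\}$ put $a_S=\prod_{j\in S}a_j$ and $k_S=\sum_{j\in S}k_j$. The momenta are real and generic: the $z_j$ are distinct, the $k_S$ are distinct, $\vec k_S\neq0$ for $S\ne\emptyset$, and $k_S^2\ne0$ for $|S|\ge2$.

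In the vacuum the SD perturbiner is $\sum_Sa_Se^{ik_S\cdot x}R^{vac}_{S\ald}dw^\ald$, where \cite{RS}
\begin{equation}\label{vac}
R^{vac}_{S\ald}=-i\Big(\sum_{j\in S}\lambda_{j\ald}\Big)\sum_{\text{orderings of }S}
\frac{T_{j_1}\cdots T_{j_p}}{z_{j_1j_2}\cdots z_{j_{p-1}j_p}} .
\end{equation}

\medskip\noindent{\it Definition.} A {\it scattering perturbiner} around an instanton is a field
\[
A^{ptb}=A^{inst}+\sum_{S\ne\emptyset}a_S\Psi_{S\ald}\,dw^\ald
\]
with the following properties.
\begin{enumerate}
\item[i)] It is SD and smooth on $\RR^4$.
\item[ii)] $\Psi_S=\sum_{U\subset S}e^{ik_U\cdot x}R_{S,U}(x)$, where the $R_{S,U}$ are rational. Their denominators are products of the ADHM determinant $Q(x)$ and of linear functions $k_j\cdot x-\text{const}$.
\item[iii)] On $M_\tau$ with $|\tau|$ large, $R_{S,U}\to\delta_{SU}R^{vac}_S$ at infinity, uniformly in all directions, null ones included.
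\end{enumerate}
Condition ii) refers to the ADHM embedding of the bundle and iii) to the singular gauge. Both are recalled in section 2.

\medskip\noindent{\it Motivation.} In the stationary phase approach, tree amplitudes are read off from a classical solution with Feynman boundary conditions \cite{FS}. In an instanton sector these are imposed at $t\to-\infty$ for $\tau<0$ and at $t\to+\infty$ for $\tau>0$. An SD field solves the full Yang--Mills equations, and section 5 shows that the scattering perturbiner obeys these boundary conditions. Its scattered wave therefore generates amplitudes of the full theory.

\medskip\noindent{\it Notice:} the terms with $U\neq S$ have no counterpart in the vacuum, and those with $U=\emptyset$ carry the scattered wave. An individual $R_{S,U}$ may have poles on $\RR^4$. Only the sum is smooth.

\medskip
Rosly and Selivanov \cite{RS,S} built an SD perturbiner on an instanton by conjugating each harmonic $T_je^{ik_j\cdot x}$ with a twistor frame $g_{inst}$ of the instanton. They did not compute amplitudes from it. If $g_{inst}$ is rational in $x$, their solution has only the terms $U=S$. I show in section 6 that such a solution cannot in general satisfy i)--iii).

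The amplitude for one gluon is the on-shell residue of the instanton field \cite{Ri}. Two-gluon amplitudes follow from the instanton propagators \cite{BCCL,CGT,Mu}. All-multiplicity tree formulae are known on SD radiative backgrounds \cite{AMS} and on the SD dyon \cite{ABMS}, and neither class contains instantons. Bittleston and Costello \cite{BC} found the one-loop all-plus amplitudes in a {\it flavour} instanton, under which the gluons are neutral. In the vacuum, single-minus tree amplitudes are supported on a half-collinear locus \cite{GLSSW}. To my knowledge there has been no all-multiplicity formula for connected amplitudes of gluons charged under the instanton.

I prove that the scattering perturbiner exists (Theorem 1) and is unique up to a change of collective coordinates (Theorem 2). I then compute its amplitudes for all $n$, all $N$ and all instanton charges (Theorem 3), and evaluate them for charge one (Theorem 4). These are amplitudes at fixed collective coordinates. The one-loop measure, the integral over instanton moduli, and connected amplitudes with several negative-helicity gluons are not treated.

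The idea is that a plane wave also moves the ADHM data. Each harmonic is therefore replaced by a first-order differential operator on the space of these data. The algebraic formula of \cite{RS} works for operators as well as for matrices, as it does in the gravitational perturbiner \cite{RSg}.

\section{The instanton}

ADHM data \cite{ADHM} of charge $\ell$ form a linear function $Z(z)=Z_0+zZ_1=(B^1,B^2,I,J)$. Here $B^\ald=Y^\ald+zW^\ald$ is $\ell\times\ell$, $I=I_0+zI_1$ is $\ell\times N$, $J=J_0+zJ_1$ is $N\times\ell$, and
\begin{equation}\label{adhm}
\mu(Z(z))\equiv[B^1,B^2]+IJ=0\quad\text{for all }z .
\end{equation}
With $b^\ald=y^\ald+zw^\ald-B^\ald$, put
\[
\Delta(z)=\Delta_0+z\Delta_1=\begin{pmatrix}b^1\\b^2\\J\end{pmatrix},\qquad
\tD(z)=\tD_0+z\tD_1=(-b^2,\ b^1,\ I).
\]
Equation (\ref{adhm}) says that $\tD(z)\Delta(z)=0$. Define $f^{-1}=\tD_0\Delta_1=-\tD_1\Delta_0$ and $Q=\det f^{-1}$. The matrix
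\begin{equation}\label{P}
P=1-\Delta_1f\tD(z)+\Delta(z)f\tD_1
\end{equation}
does not depend on $z$. It annihilates $\Delta_0,\Delta_1$ and projects on $E=\ker\tD_0\cap\ker\tD_1$. The instanton is the connection $\nabla=PdP$ on $E$. Fields are written as matrices $\Psi=P\Psi P$, and condition ii) refers to their entries.

Every $SU(N)$ instanton comes from real data,
\[
W^1=-Y^{2\dagger},\quad W^2=Y^{1\dagger},\quad I_1=-J_0^\dagger,\quad J_1=I_0^\dagger ,
\]
with $Q\ne0$ on $\RR^4$. Fix such data, and let $\mathcal Z$ be a small neighbourhood of them among the complex solutions of (\ref{adhm}).

By (\ref{P}), $\ker\tD(z)=E\oplus\im\Delta(z)$. This has the following consequence.
\begin{itemize}
\item[$(*)$] On operators which preserve $\ker\tD(z)$ and $\im\Delta(z)$, the map $O\mapsto POP$ respects products. The same holds for $\tD_1,\Delta_1$, that is, at $z=\infty$.
\end{itemize}
For example, the commuting operators $\partial_\ald(z)=\partial_{w\ald}-z\partial_{y\ald}$ annihilate $\Delta(z)$ and $\tD(z)$. Hence $\nabla$ is SD.

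Let $\mu(Z,Z')=\mu(Z+Z')-\mu(Z)-\mu(Z')$. For an $\ell\times\ell$ matrix $\theta$ put
\[
\theta\cdot Z=([\theta,B^\ald],\ \theta I,\ -J\theta),\qquad L\theta=\mu(Z_1,\theta\cdot Z_0).
\]
The operator $L$ is invertible on $\mathcal Z$. Indeed, for real data
\[
\tr\theta^\dagger L\theta=\|[\theta,Y^1]\|^2+\|[\theta,Y^2]\|^2+\|\theta I_0\|^2+\|J_0\theta\|^2 .
\]
If this vanished for some $\theta\ne0$, then $Y^1,Y^2$ would act and commute on $\mathbb C^\ell/\ker\theta$. A common left eigenvector would annihilate $\tD_0$ at some real point, contradicting $Q\ne0$.

The variation $\delta Z_0=\theta\cdot Z_0+\theta'\cdot Z_1$ changes the $z^0$ and $z^1$ coefficients of (\ref{adhm}) by $-L\theta'$ and $L\theta$. The variation $\delta Z_1=\theta\cdot Z_0$ changes the $z^2$ coefficient by $L\theta$. So $\mathcal Z$ is smooth, and it is foliated by the leaves $Z_1=\text{const}$, of dimension $2N\ell$.

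The singular gauge is the frame $P=v\tilde v$ with
\[
v=\begin{pmatrix}\chi^1\\ \chi^2\\1\end{pmatrix},\qquad
\tilde v=\nu^{-1}(\tc_1,\tc_2,1),\qquad \nu=1+\tc_\ald\chi^\ald ,
\]
where $\chi,\tc$ are fixed by $\tD_av=0$ and $\tilde v\Delta_a=0$ for $a=0,1$. They are rational in $x$ of degree $-1$. Thus $A^{inst}=\nu^{-1}\tc_\ald\, d\chi^\ald$ has degree at most $-3$.

\section{The plane wave in the instanton field}

Fix a gluon $j$ and evaluate all ADHM matrices at $z=z_j$. Put $s=k_j\cdot x$, $X_j=\lambda_{j\ald}B^\ald(z_j)$ and $G(\zeta)=(\zeta-X_j)^{-1}$, and define
\[
\iota(\zeta)=\begin{pmatrix}-\lambda_j^\ald\,G(\zeta)I\\1\end{pmatrix},\qquad
\pi(\zeta)=\big(-\lambda_{j\ald}\,JG(\zeta),\ 1\big).
\]
Multiplying out gives $\tD\iota(\zeta)=(\zeta-s)G(\zeta)I$ and $\pi(\zeta)\Delta=(\zeta-s)JG(\zeta)$. Let
\begin{equation}\label{Om}
\Omega_j=\oint\frac{d\zeta}{2\pi i}\,\frac{e^{i\zeta}}{\zeta-s}\,\iota(\zeta)T_j\pi(\zeta),\qquad
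\Xi_j=\oint\frac{d\zeta}{2\pi i}\,e^{i\zeta}\,G(\zeta)IT_jJG(\zeta),
\end{equation}
where the contour encloses $s$ and the spectrum of $X_j$. The matrix $\Omega_j$ is entire in $s$ and depends on $x$ only through $s$. For $\ell=1$ it contains the quotient $(e^{is}-e^{iX_j})/(s-X_j)$, familiar from on-shell propagators in the instanton field \cite{MRS}.

The two products above give
\[
\tD\Omega_j=(-\lambda_{j\ald}\Xi_j,\ e^{iX_j}IT_j),\qquad
\Omega_j\Delta=\begin{pmatrix}-\lambda_j^\ald\Xi_j\\ T_jJe^{iX_j}\end{pmatrix}.
\]
Neither depends on $x$. They equal $\delta\tD$ and $-\delta\Delta$ for the following variation $\xi_j$ of $Z(z_j)$:
\begin{equation}\label{xi}
\xi_j:\qquad \delta B^\ald=-\lambda_j^\ald\Xi_j,\qquad\delta I=e^{iX_j}IT_j,\qquad\delta J=-T_jJe^{iX_j}.
\end{equation}
In particular $\mu(Z(z_j),\xi_j)=\delta(\tD\Delta)=0$. The variation (\ref{xi}) is the Hamiltonian flow of
\begin{equation}\label{H}
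H_j=\tr\big[T_jJ(z_j)e^{iX_j}I(z_j)\big]
\end{equation}
on Donaldson's complex model of the moduli space \cite{Do}. Such Hamiltonians are known from the action of double current algebras on that space \cite{Co}.

A {\it lift} of $\xi_j$ is a holomorphic vector field $V_j$ on $\mathcal Z$, together with an $\ell\times\ell$ matrix function $\theta_j$ on $\mathcal Z$, such that
\[
V_jZ(z_j)=\xi_j+\theta_j\cdot Z(z_j).
\]

\begin{lemma}\label{lift}
One lift is
\begin{equation}\label{V}
V_jZ_1=0,\qquad V_jZ_0=\xi_j+\theta_j\cdot Z(z_j),\qquad\theta_j=-L^{-1}\mu(Z_1,\xi_j).
\end{equation}
For any lift, with $\hat\theta_j=\operatorname{diag}(\theta_j,\theta_j,0)$, the operator
\begin{equation}\label{D}
D_j=P\,(V_j+\Omega_j-\hat\theta_j)\,P
\end{equation}
on sections of $E$ over $\RR^4\times\mathcal Z$ satisfies $[\nabla_\ald(z_j),D_j]=0$.
\end{lemma}

\begin{proof}
Write $Z(z)=Z(z_j)+(z-z_j)Z_1$ and use $\mu(Z,\theta\cdot Z)=[\theta,\mu(Z)]$. For (\ref{V}) this gives
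\[
V_j\,\mu(Z(z))=(z-z_j)\big(\mu(Z_1,\xi_j)+L\theta_j\big)=0 ,
\]
so $V_j$ is tangent to $\mathcal Z$.

For any lift put $\hat D=V_j+\Omega_j-\hat\theta_j$. At $z=z_j$ we have
\[
V_j\Delta=-(\Omega_j-\hat\theta_j)\Delta-\Delta\theta_j,\qquad
V_j\tD=\tD(\Omega_j-\hat\theta_j)+\theta_j\tD .
\]
As operator identities, these read $\hat D\Delta=\Delta(V_j-\theta_j)$ and $\tD\hat D=(V_j-\theta_j)\tD$. So $\hat D$ preserves $\im\Delta(z_j)$ and $\ker\tD(z_j)$. It commutes with $\partial_\ald(z_j)$, because $\partial_\ald(z_j)s=0$. Now apply $(*)$.
\end{proof}

Separating the residue at $\zeta=s$ gives $\Omega_j=\Omega_j^0+e^{is}\iota(s)T_j\pi(s)$, where $\Omega^0_j$ is the integral around the spectrum alone. Both $\Omega_j^0$ and $\iota T_j\pi$ are rational in $s$, with denominator $\det(s-X_j)^2$. In the singular gauge,
\begin{equation}\label{split}
\begin{gathered}
D_j=V_j+\Phi^0_j+e^{ik_j\cdot x}\Phi_j^1,\\
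\Phi^0_j=\nu^{-1}\tc_\ald(V_j-\theta_j)\chi^\ald+\tilde v\Omega^0_jv,\qquad
\Phi^1_j=\tilde v\,\iota(s)T_j\pi(s)\,v .
\end{gathered}
\end{equation}
Let $|x|$ be the operator norm of $x$, and put
\[
\epsilon=\sum_j\big(|x|\,|k_j\cdot x|\big)^{-1/2}.
\]
On $M_\tau$ we have $1\lesssim|k_j\cdot x|\lesssim|x|$, so $|x|^{-1}\lesssim\epsilon\lesssim|x|^{-1/2}$. Constants may depend on $\tau$.

\begin{lemma}\label{est}
On $M_\tau$ with $|\tau|$ large, $v$ and $\tilde v$ are bounded. The matrices $A^{inst}$, $\Phi^0_j$, $\Phi^1_j-T_j$, and all their derivatives in $x$ and along $\mathcal Z$, are $O(\epsilon)$.
\end{lemma}

\begin{proof}
On $M_\tau$ the matrix $x$ is normal, with eigenvalues $\tau+i(t\pm|\vec x|)$. So $\|x^{-1}\|\le1/|\tau|$ and $|x^2|\ge|\tau||x|$. The linear equations for $\chi$ and $\tc$ can then be solved by a Neumann series. Their solutions satisfy
\[
\chi^\ald=\frac{w^\ald c_0-y^\ald c_1}{x^2},\qquad\tc_\ald y^\ald=\tilde c_0,\qquad\tc_\ald w^\ald=\tilde c_1 ,
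\]
with bounded matrices $c_a,\tilde c_a$. A first derivative of $\chi$ solves the same equations with a bounded source, so it has the same form as $\chi$. For any bounded $C$,
\[
\tc_\ald C\chi^\ald=(\tilde c_1Cc_0-\tilde c_0Cc_1)/x^2=O(1/|x|).
\]
Hence $\nu-1$, $A^{inst}$ and the first term of $\Phi_j^0$ are $O(1/|x|)$.

Next, $x^2\lambda^\ald=(\lambda_\bed y^\bed)w^\ald-(\lambda_\bed w^\bed)y^\ald$. So $\tc_\ald\lambda_j^\ald$ and $\lambda_{j\ald}\chi^\ald$ are $O(|x\lambda_j|/|x^2|)$, where $x\lambda_j$ is the matrix product. The Cayley--Hamilton identity for $t+\vec x\cdot\vec\sigma$ gives
\[
|x\lambda_j|^2/|\lambda_j|^2=2t\,(t-\vec n_j\cdot\vec x)+\operatorname{Re}x^2 .
\]
Both contractions are therefore $O(\eta)$, where $\eta=(|s|/|x|)^{1/2}\lesssim1$. Consequently $\nu\tilde v\iota(\zeta)$ and $\pi(\zeta)v$ are $1+O(\eta\|G(\zeta)\|)$.

For large $|\tau|$, $s$ stays away from the spectrum of $X_j$, and $G(s)=O(1/|s|)$. This gives $\Phi_j^1=T_j+O(\eta/|s|)$. In $\tilde v\Omega_j^0v$ the term $\nu^{-1}T_j$ integrates to zero, and the rest is $O(\eta/|s|)$. Finally $\eta/|s|\le\epsilon$.

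These bounds are uniform on a complex neighbourhood in $\mathcal Z$. They also allow a small complex shift of $x$, which can be absorbed in $B$. Cauchy's inequalities give the bounds on derivatives.
\end{proof}

\section{The solution for $g^{ptb}$ and $A^{ptb}$}

Define the operator
\begin{equation}\label{g}
g^{ptb}(z)=1+\sum_{p\ge1}\ \sum_{j_1,\dots,j_p\ \rm distinct}
\frac{a_{j_1}\cdots a_{j_p}\;D_{j_1}\cdots D_{j_p}}{(z-z_{j_1})\,z_{j_1j_2}\cdots z_{j_{p-1}j_p}} .
\end{equation}
This is the series of \cite{RS}, with the $D_j$ in place of the harmonics. I abbreviate it to $g(z)$, and write $g=1+g_1/z+O(z^{-2})$ at infinity.

\begin{theorem}\label{exist}
For any choice of lifts, $g^{-1}(z)\nabla_\ald(z)g(z)$ is the operator $\nabla_\ald(z)$ of a scattering perturbiner, given by
\begin{equation}\label{sol}
\sum_Sa_S\Psi_{S\ald}=-[\nabla_{y\ald},g_1].
\end{equation}
The remainders $R_{S,U}-\delta_{SU}R_S^{vac}$ and their derivatives are $O(\epsilon)$.
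\end{theorem}

\begin{proof}
By (\ref{g}), $g(z)=1+\sum_ja_jD_jg(z_j)/(z-z_j)$. Here $a_jg(z_j)$ is finite because $a_j^2=0$. It follows that
\begin{equation}\label{fact}
g(z)=\Big(1+\frac{a_jD_j}{z-z_j}\Big)\times(\text{regular and invertible at }z_j).
\end{equation}
By Liouville's theorem, (\ref{fact}) and $g(\infty)=1$ determine $g$ among rational functions with no other poles. Taking the residues of the inverse of (\ref{fact}) gives
\begin{equation}\label{inv}
g^{-1}(z)=1-\sum_j\frac{a_j\,g^{-1}(z_j)D_j}{z-z_j}.
\end{equation}

As in \cite{RS}, the gluons can be added one at a time:
\begin{equation}\label{prod}
g^{(m)}(z)=g^{(m-1)}(z)\Big(1+\frac{a_m\tilde D_m}{z-z_m}\Big),\qquad
\tilde D_m=g^{(m-1)}(z_m)^{-1}D_m\,g^{(m-1)}(z_m),
\end{equation}
starting from $g^{(0)}=1$. Indeed $g^{(m)}$ satisfies (\ref{fact}) for all $j\le m$, so $g^{(n)}=g$. Conjugation by $1+a_m\tilde D_m\cdot\text{const}$ adds a single commutator. By induction, $g_1=\sum_ma_m\tilde D_m$ is a sum of nested commutators of the $D_j$. It is therefore an $x$-independent vector field on $\mathcal Z$ plus a matrix. So the right side of (\ref{sol}) is a matrix.

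By Lemma \ref{lift}, $[\nabla_\ald(z),D_j]$ vanishes at $z_j$. With (\ref{fact}), this shows that $g^{-1}\nabla_\ald(z)g$ has no pole at $z_j$. At infinity it equals $\nabla_\ald(z)-[\nabla_{y\ald},g_1]+O(1/z)$. By Liouville's theorem the last term is absent. The two operators $g^{-1}\nabla_\ald(z)g$ commute, so the field is SD. It is smooth on $\RR^4$, because $P$ is smooth and $\Omega_j$ is entire. This proves i).

Condition ii) follows from (\ref{P}), (\ref{D}) and the splitting of $\Omega_j$. For iii), insert (\ref{split}) in the nested commutators and use Lemma \ref{est}. The $V_j$ annihilate $T_ie^{ik_i\cdot x}$. So, up to exponentials with $O(\epsilon)$ coefficients, (\ref{sol}) reduces to the same expression with $D_j=T_je^{ik_j\cdot x}$ and $\nabla=d$. That expression is (\ref{vac}).
\end{proof}

For uniqueness I need the linearized SD equation for $\psi_\ald dw^\ald$. It is the adjoint Weyl equation
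\begin{equation}\label{weyl}
\varepsilon^{\ald\bed}\nabla_{y\ald}\psi_\bed=0=\varepsilon^{\ald\bed}\nabla_{w\ald}\psi_\bed .
\end{equation}

\begin{lemma}\label{liou}
Let $\psi=\sum_Ue^{ik_U\cdot x}R_U$ be a solution of (\ref{weyl}), smooth on $\RR^4$, with $R_U$ as in ii). If every $R_U$ tends to zero at infinity on $M_\tau$, then $\psi$ is square integrable on $\RR^4$.
\end{lemma}

\begin{proof}
The exponentials are linearly independent over the rational functions, so each term solves (\ref{weyl}). Suppose $R_U\ne0$, and let $R^{top}$ be its homogeneous part of highest degree. This part is the same in the ADHM embedding and in the singular gauge, since $\chi,\tc$ have degree $-1$. The field $A^{inst}$ does not enter the two highest orders of (\ref{weyl}).

If $|U|\ge2$, the highest order is an algebraic system for $R^{top}$ whose determinant is proportional to $k_U^2\ne0$. So $R_U=0$.

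If $U=\{j\}$, the highest order gives $R^{top}_\ald=\lambda_{j\ald}h$. In the combination $\varepsilon^{\ald\bed}\nabla_\ald(z_j)\psi_\bed=0$ the exponential drops out, and we get $\lambda_j^\ald\partial_\ald(z_j)h=0$. Thus $R^{top}$ is constant along the null vector $\hat k_j$ with components $y^\ald=-z_j\lambda_j^\ald$, $w^\ald=\lambda_j^\ald$. This is a real Minkowski vector parallel to $k_j$.

Write an entry of $R_U$ as $p/q$, and compare degrees in $r$ on a generic line $x+r\hat k_j$. Both $Q$ and $Q^{top}=(x^2)^\ell$ have degree $\ell$ in $r$. So, by ii), $\deg_rq=\deg_rq^{top}$. The decay of $R_U$ gives
\[
\deg_rp^{top}\le\deg_rp<\deg_rq=\deg_r q^{top}.
\]
Hence $R^{top}$ tends to zero along the line. Being constant on it, $R^{top}$ vanishes, a contradiction.

So $\psi=R_\emptyset$, which has negative degree. Each factor $k_j\cdot x-\text{const}$ of its denominator vanishes somewhere on $\RR^4$. Since $\psi$ is smooth, a Taylor expansion at such a point shows that the factor divides the numerator. Only powers of $Q$ remain. Then $R^{top}$ is smooth on $\RR^4\setminus\{0\}$ and solves the free Weyl equation, so it is harmonic. Degree $-1$ is impossible. Degree $-2$ requires $R^{top}=\text{const}/x^2$, which does not solve the Weyl equation. Hence $\psi=O(|x|^{-3})$.
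\end{proof}

The square integrable solutions of (\ref{weyl}) are known \cite{CGT,DHKM}. They form a space of dimension $2N\ell$ and are exactly
\begin{equation}\label{zero}
[\nabla_{w\ald},PV'P]=P\big((\partial_{w\ald}\Delta_1)f\,(V'\tD_0)+(V'\Delta_0)f\,\partial_{w\ald}\tD_1\big)P ,
\end{equation}
with $V'$ tangent to the leaf $Z_1=\text{const}$.

\begin{theorem}\label{uniq}
Every scattering perturbiner is obtained from (\ref{sol}) by conjugating the connection with finitely many operators $1+a_SPV_S'P$, where the vector fields $V'_S$ are tangent to the leaves $Z_1=\text{const}$.
\end{theorem}

Such a conjugation is a nilpotent shift of the collective coordinates, accompanied by a gauge transformation which tends to $1$ at infinity.

\begin{proof}
By $(*)$ at $z=\infty$, $PV'P$ commutes with $\nabla_{y\ald}$. In the singular gauge it is $V'+O(1/|x|)$, by the proof of Lemma \ref{est}. So the conjugation preserves the form of $A^{ptb}$ and conditions i)--iii).

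Take a smallest $S$ at which the given perturbiner differs from (\ref{sol}). The difference satisfies the hypotheses of Lemma \ref{liou}, so it has the form (\ref{zero}). Extend $V'$ to a vector field tangent to the leaves. The conjugation removes the difference, and changes only the coefficients of $a_{S'}$ with $S'\supset S$. Repeat.
\end{proof}

If the $T_j$ are traceless, Lemma \ref{liou} also applies to $(\tr\Psi_S)P$. So $\tr\Psi_S$ is a square integrable solution of the free Weyl equation, and it vanishes. The perturbiner then belongs to the complexified $SU(N)$ theory.

\section{The single-minus amplitudes}

Take one more real null momentum $k_0$, not collinear with any $k_j$, and a colour matrix $T_0$. Define $X_0$, $H_0$ and $\hat k_0$ as for the other gluons. Let $\gamma(z)$ be the series (\ref{g}) with $D_j$ replaced by $V_j$. By (\ref{prod}), $\gamma(z)$ is a product of factors $1+a_m\times(\text{vector field})$. It therefore acts as an automorphism of the algebra of functions on $\mathcal Z$, with nilpotent coefficients.

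Let $A^0$ be the non-oscillating part of $A^{ptb}$, consisting of $A^{inst}$ and the terms $U=\emptyset$.

\begin{lemma}\label{rad}
Put $s=k_0\cdot x$. At the point $x+r\hat k_0$, as $r\to\infty$,
\begin{equation}\label{F}
A^0_{w\ald}-z_0A^0_{y\ald}=\frac{\lambda_{0\ald}}{r}F(s)+O(r^{-2}),\qquad
F(s)=\gamma^{-1}(z_0)\Big[J(z_0)(s-X_0)^{-2}I(z_0)\Big].
\end{equation}
\end{lemma}

\begin{proof}
An $SL(2,\mathbb C)$ transformation of dotted indices makes $\lambda_0=(1,0)$. Write $I,J$ for their values at $z_0$, and put $G=(s-X_0)^{-1}$ and $b'=w^1-W^1$. Along the ray, $b^\ald(z_0)$ and $b'$ are fixed, while $w^2=r+O(1)$. The equations for the frame, taken at $z=z_0$ and at $z=\infty$, give
\begin{align*}
\chi^2&=-GI+O(r^{-1}),&\chi^1&=r^{-1}(I_1-b'GI)+O(r^{-2}),\\
\tc_1&=-JG+O(r^{-1}),&\tc_2&=r^{-1}(JGb'-J_1)+O(r^{-2}).
\end{align*}
These are Laurent expansions with coefficients holomorphic in $x$ and $Z$, so they may be differentiated. In particular $\nu=1+O(1/r)$. For $O=\partial_\ald(z_0)$ or $O=V_j-\theta_j$ they give
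\begin{equation}\label{chiO}
\tc_\bed O\chi^\bed=r^{-1}\big\{JG\,[O,b']\,GI-JG\,(OI_1)+J_1\,O(GI)\big\}+O(r^{-2}).
\end{equation}

For $O=\partial_\ald(z_0)$ we have $[O,b']=\lambda_{0\ald}$, and the other two terms vanish. This proves (\ref{F}) for the instanton itself.

For $O=V_j-\theta_j$ the commutator $[O,b']$ does not depend on $x$. So the braces in (\ref{chiO}) depend on $x$ only through $s$. Also
\[
\Omega_j^0=-\frac1{r\,k_j\cdot\hat k_0}\oint\frac{d\zeta}{2\pi i}\,e^{i\zeta}\iota(\zeta)T_j\pi(\zeta)+O(r^{-2}),
\]
and the limits of $v$ and $\tilde v$ depend on $x$ only through $s$. Hence $\Phi_j^0=r^{-1}\varphi_j(s)+O(r^{-2})$ for some matrix function $\varphi_j$ of $s$ and $Z$.

The non-oscillating part $g^0$ of $g(z_0)$ is obtained by replacing $D_j$ with $V_j+\Phi_j^0$. Thus $g^0=\gamma(z_0)+O(1/r)$. Since $\partial_\ald(z_0)s=0$, we have $[\partial_\ald(z_0),g^0]=O(r^{-2})$. To order $1/r$, the left side of (\ref{F}) is therefore the instanton term conjugated by $\gamma(z_0)$. Conjugating multiplication by a function with this automorphism applies $\gamma^{-1}(z_0)$ to the function.
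\end{proof}

The next lemma justifies discarding the oscillating terms, including near the forward directions.

\begin{lemma}\label{lsz}
Let $\phi$ be a free wave packet whose momentum profile is smooth and compactly supported away from zero. Let $R=R_{S,U}-\delta_{SU}R^{vac}_S$. As $t\to\pm\infty$ on $M_\tau$,
\[
\int d^3x\;\phi\overleftrightarrow{\partial_t}\big(e^{ik_U\cdot x}R\big)
\]
tends to zero if $U\ne\emptyset$. If $U=\emptyset$, it tends to the corresponding pairing of the radiation fields $\lim|t|\phi$ and $\lim|t|R$.
\end{lemma}

\begin{proof}
Put $\vec x=(|t|-u)\vec n$, so that $d^3x=(|t|-u)^2du\,d^2n$. For such wave packets, $|t|\phi$ and $|t|\partial_t\phi$ converge at fixed $(u,\vec n)$ and decay in $u$ faster than any power, uniformly in $t$. We have $|k_j\cdot x|\gtrsim|t|\,|\vec n\mp\vec n_j|^2/(1+|u|)$, and hence
\[
|t|\,\epsilon\lesssim(1+|u|)^{1/2}\sum_j|\vec n\mp\vec n_j|^{-1}.
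\]
The right side is integrable on the sphere. By Theorem \ref{exist} it dominates $|t|R$ and $|t|\partial_tR$. These are rational in $t$, so they converge for $\vec n\neq\pm\vec n_j$. By dominated convergence the integrand, apart from the factor $e^{ik_U\cdot x}$, converges in $L^1$. For $U\ne\emptyset$ that factor is bounded and contains $e^{i|t|\vec k_U\cdot\vec n}$, so the Riemann--Lebesgue lemma applies.
\end{proof}

The terms $R^{vac}_S$ are the prescribed waves for $|S|=1$. For $|S|\ge2$ they are off shell, and their projections average to zero in time, as in the vacuum. The scattered wave is therefore given by (\ref{F}).

Its projection on $e^{ik_0\cdot x}$ is the Fourier transform of the radiation field in retarded or advanced time. Along the ray $t=\omega_0r/2+O(1)$, while $ds=-\omega_0\,d(t-\vec n_0\cdot\vec x)$. The factors of $\omega_0$ cancel. Up to a universal constant, the projection is the polarization $\lambda_{0\ald}dw^\ald$ times
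\[
\int_{\operatorname{Im}s=\omega_0\tau}ds\;e^{is}F(s).
\]
The function $F$ is rational, decays at infinity, and has poles only at the eigenvalues of $X_0$. Close the contour upwards, with $|\tau|$ large.

For $\omega_0\tau>0$ the integral vanishes. So the scattered wave has no positive frequencies in the past and no negative frequencies in the future. These are the Feynman boundary conditions.

For $\omega_0\tau<0$ the contour encloses all the poles. With all momenta counted as incoming, gluon $0$ has negative helicity. Its amplitude $M(0^-,1^+,\dots,n^+)$ is the coefficient of $a_1\cdots a_n$ in
\begin{equation}\label{gen}
-\frac1{2\pi}\oint ds\;e^{is}\tr T_0F(s)=\gamma^{-1}(z_0)H_0 .
\end{equation}
The left side fixes the normalization, which is the same for all $n$ and $\ell$. Iterating (\ref{inv}) gives the main result.

\begin{theorem}\label{amp}
In the field of an arbitrary $SU(N)$ instanton, for every $n$,
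\begin{equation}\label{main}
\boxed{\;M(0^-,1^+,\dots,n^+)=(-1)^n\sum_{(j_1,\dots,j_n)}
\frac{V_{j_n}\cdots V_{j_1}\,\tr\big[T_0J(z_0)e^{iX_0}I(z_0)\big]}{z_{0j_1}z_{j_1j_2}\cdots z_{j_{n-1}j_n}}\;}
\end{equation}
The sum is over the orderings of $1,\dots,n$. The $V_j$ are any lifts of (\ref{xi}), for instance (\ref{V}).
\end{theorem}

With the lifts (\ref{V}), the formula is rational in the $z_{ij}$ and entire in the $\lambda_j$, so it extends to complex momenta. By Theorem \ref{uniq}, a different choice of lifts only evaluates the generating function (\ref{gen}) at shifted collective coordinates. This is the usual freedom in the treatment of zero modes.

\section{The amplitudes in the one-instanton sector}

For $\ell=1$ the $B^\ald$ are numbers, and they give the position $X$ of the instanton. Its size $\rho$ is given by $I(z)J(z')=(z'-z)\rho^2$. Put $e_j=e^{ik_j\cdot X}$. Then $H_j=e_jI(z_j)T_jJ(z_j)$ and $\Xi_j=iH_j$. There is a lift with $\theta_j=0$:
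\begin{equation}\label{V1}
\begin{gathered}
V_jY^\ald=-i\lambda_j^\ald H_j,\qquad V_jW^\ald=0,\\
V_jI(z)=e_jI(z)T_j,\qquad V_jJ(z)=-e_jT_jJ(z).
\end{gathered}
\end{equation}
It preserves $I(z)J(z)=0$ and reduces to (\ref{xi}) at $z=z_j$.

For $S\subset\{0,\dots,n\}$, $i\in S$ and $j\notin S$, define
\[
C(S,i)=\sum_{\text{orderings of }S}\frac{I(z_i)\,T_{j_1}\cdots T_{j_p}\,J(z_i)}{z_{j_1j_2}\cdots z_{j_{p-1}j_p}},\qquad
\kappa(S,j)=-\sum_{l\in S}\frac{[lj]}{z_{lj}} .
\]

\begin{theorem}\label{one}
With the lifts (\ref{V1}),
\begin{equation}\label{det}
M(0^-,1^+,\dots,n^+)=e^{i(k_0+\dots+k_n)\cdot X}\sum\ \det\Lambda\ \prod_{a=0}^mC(S_a,i_a).
\end{equation}
The sum is over unordered partitions of $\{0,\dots,n\}$ into blocks $S_0,\dots,S_m$, each with a marked element $i_a$. The block $S_0$ contains $0$, and $i_0=0$. The $m\times m$ matrix $\Lambda$ has entries
\[
\Lambda_{bb}=\sum_{0\le a\le m,\ a\ne b}\kappa(S_a,i_b),\qquad
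\Lambda_{bc}=-\kappa(S_c,i_b)\quad(b\neq c),\qquad 1\le b,c\le m ,
\]
and $\det\Lambda=1$ for $m=0$.
\end{theorem}

\begin{proof}
For a function $K$ on $\mathcal Z$ write $K^{(z)}=\gamma^{-1}(z)K$. By (\ref{inv}),
\[
K^{(z)}=K-\sum_j\frac{a_j\,(V_jK)^{(z_j)}}{z-z_j}.
\]
Put $\mathbf e_i=e_i^{(z_i)}$ and $\mathbf H_i=H_i^{(z_i)}$. For $i\ge1$ these always occur multiplied by $a_i$, so terms containing $a_i$ are dropped from them.

Applying the recursion to $Y$ gives $Y^{\ald(z)}=Y^\ald+i\sum_ja_j\lambda_j^\ald\mathbf H_j/(z-z_j)$, while $W$ is unchanged. Hence
\[
\mathbf e_i=e_i\exp\Big(-\sum_{j\ne i}\frac{[ij]}{z_{ij}}\,a_j\mathbf H_j\Big).
\]
Applying it to $I_a$ and $J_a$ gives $I_a^{(z)}=I_ah^{-1}(z)$ and $J_a^{(z)}=h(z)J_a$, where $h$ is the series (\ref{g}) with $D_j$ replaced by $\mathbf e_jT_j$. Thus
\[
\mathbf H_i=\mathbf e_i\,I(z_i)h^{-1}(z_i)T_ih(z_i)J(z_i).
\]
The chains in $h^{-1}$ and $h$ join into a single chain through $i$. So
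\[
\mathbf H_i=\sum_{S\ni i}a_{S\setminus\{i\}}\,C(S,i)\,e^{ik_S\cdot X}\prod_{j\notin S}\big(1+\kappa(S,j)\,a_j\mathbf H_j\big),
\]
where gluon $0$ occurs only in the case $i=0$, as the marked element.

Iterate this, starting from $\mathbf H_0$. The result is a sum over trees of marked blocks, rooted at $S_0$, in which each tree occurs once. An edge from $S_a$ to its child $S_b$ has weight $\kappa(S_a,i_b)$. For a fixed marked partition, the directed matrix-tree theorem \cite{Tu} sums the trees to $\det\Lambda$.
\end{proof}

Each factor $C$ is proportional to $\rho^2$. So (\ref{det}) is a polynomial in $\rho^2$ of degree at most $n+1$. Its lowest term is a single Parke--Taylor chain. In its highest term all blocks are single gluons, and $\det\Lambda$ is a minor of a matrix with off-diagonal entries $[ij]/z_{ij}$. This is the type of determinant found by Hodges for gravitons \cite{Ho}, whose expansion in trees is described in \cite{FH}.

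For $n=0$ the formula gives $H_0$, the on-shell residue of the instanton field. For $n=1$ it gives
\begin{equation}\label{two}
M(0^-,1^+)=\frac{e_0e_1}{z_{01}}\Big\{I(z_0)[T_0,T_1]J(z_0)-[01]\,\big(I(z_0)T_0J(z_0)\big)\big(I(z_1)T_1J(z_1)\big)\Big\}.
\end{equation}
As $\lambda_1\to0$, only the first term survives, and it is the usual soft gluon factor acting on $H_0$.

The residue of (\ref{two}) at $z_0=z_1$ is nonzero for generic colours. A change of collective coordinates adds $V'H_0$, which has no pole there. By Theorem \ref{uniq}, every scattering perturbiner with such colours therefore has $R_{\{1\},\emptyset}\ne0$. This proves the statement of section 1: a solution with only the terms $U=S$ cannot in general be both smooth and asymptotic to the prescribed waves.

\end{document}
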